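\documentclass[preprint,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}{\widehat{\bm\sigma}}
\newcommand{\cD}{{\cal D}}
\begin{document}

\title{Anomalous scaling of the temperature ratio in a sheared granular mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The temperature ratio of a dilute binary mixture of inelastic hard disks or spheres in steady shear flow is bounded from above and below directly from the Boltzmann equation, without any closure. The two bounds agree up to a constant factor. They are uniform in masses, sizes and composition, provided that the mass content and the material density of the large grains are not vanishingly small relative to those of the small ones. For grains of one material at fixed mass fraction, the result is $T_1/T_2\asymp(\sigma_1/\sigma_2)^{d+2/(1+\beta)}$, where $1<\beta<2$ is the root of an explicit equation that depends on the restitution coefficient. The anomalous exponent comes from a power-law cascade of the small grains, which is also established. As a consequence, the leading Sonine approximation underestimates the temperature ratio by a factor that diverges with the size ratio.
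\end{abstract}

\maketitle

The components of a rapidly flowing granular mixture do not share the kinetic energy equally. The effect has been predicted for free cooling \cite{GD99}, measured in vibrated systems \cite{FM02}, and observed in molecular dynamics simulations of shear flow \cite{CH02}. For sheared hard spheres, the available theories of the temperature ratio $\gamma=T_1/T_2$ rest on trial distribution functions. Jenkins and Mancini \cite{JM87} used Maxwellians. Garz\'o and Montanero \cite{GM02,MG02} derived a closed equation for $\gamma$ in the leading Sonine approximation, which agrees very well with Monte Carlo data at moderate size ratios. Lutsko \cite{L04} refined the method with anisotropic Gaussians. Exact values of $\gamma$ are known for Maxwell models \cite{G03}, whose collision rate does not depend on the relative velocity, and rigorous studies of inelastic shear flow have dealt with one species \cite{BGP04,CCDL25}. Very disparate grains have been analyzed for free cooling, again with Maxwellians \cite{SD06}. To our knowledge, no estimate of $\gamma$ with a controlled error is available for sheared hard spheres.

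The purpose of this paper is to prove that the Boltzmann equation itself gives
\begin{equation}
\label{main}
\gamma\asymp\frac{m_1}{m_2}\,(1+\lambda)^{2/(1+\beta)},\qquad
\lambda\equiv\frac{n_2\sigma_2^{d-1}}{n_1\sigma_1^{d-1}},
\end{equation}
where species 1 is the larger one and $\asymp$ means equality up to a factor bounded above and below. The number $\beta\in(1,2)$ is the exponent of the inelastic cascade discovered by Ben-Naim and Machta \cite{BM05,BMM05}. They found the tail $f\sim v^{-d-1-\beta}$ from a linearized equation for a single gas with rare, energetic injection. They also related the typical speed to the injection rate by a scaling argument [Eq.\ (28) of Ref.\ \cite{BMM05}]. We show that a sheared mixture sets up this cascade by itself, with the large grains as the source, and we prove the resulting scaling for the full nonlinear equations. The Sonine theory, in contrast, cannot give an exponent larger than $2/3$ in Eq.\ (\ref{main}).

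The system consists of smooth disks ($d=2$) or spheres ($d=3$) with masses $m_i$, diameters $\sigma_1\ge\sigma_2$, number densities $n_i$, mass densities $\rho_i=m_in_i$, and constant restitution coefficients $0\le\alpha_{ij}<1$. The shear rate is $a>0$. In the frame of the flow, the steady Boltzmann equations are $-av_y\partial f_i/\partial v_x=\sum_jJ_{ij}[f_i,f_j]$ \cite{GM02}. We use their weak form,
\begin{equation}
\label{weak}
a\av{v_y\partial_x\psi({\bf v})}_i=\sum_j\omega_{ij}\av{g\,[\psi({\bf v}')-\psi({\bf v})]}_{ij},
\qquad
\omega_{ij}=\frac{\pi^{(d-1)/2}}{\Gamma(\frac{d+1}{2})}\,n_j\sigma_{ij}^{d-1}.
\end{equation}
Here $\partial_x=\partial/\partial v_x$, $\sigma_{ij}=(\sigma_i+\sigma_j)/2$, and italic letters denote the moduli of vectors. The velocities ${\bf v}$ and ${\bf v}_*$ are drawn independently from $f_i/n_i$ and $f_j/n_j$, ${\bf g}={\bf v}-{\bf v}_*$, and
\begin{equation}
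{\bf v}'={\bf v}-M_{ij}(\hs\cdot{\bf g})\hs,\qquad
{\bf v}_*'={\bf v}_*+M_{ji}(\hs\cdot{\bf g})\hs,\qquad
M_{ij}=\frac{m_j(1+\alpha_{ij})}{m_i+m_j}.
\end{equation}
The brackets include an average over the unit vector $\hs$, with probability weight proportional to $z=|\hs\cdot{\bf g}|/g$. An overbar denotes this angular average alone. We write ${\bf V}$ for the velocity of a large grain and ${\bf W}$ for that of a small one, so that $T_1=m_1\av{V^2}/d$ and $T_2=m_2u^2/d$, with $u^2\equiv\av{W^2}$.

By a \emph{steady state} we mean a pair of probability measures $f_i/n_i$, with finite third moments and $T_1+T_2>0$, that satisfy Eq.\ (\ref{weak}) for all $C^1$ functions $\psi$ whose gradient grows at most linearly. As usual in this problem, they are required to share the symmetry ${\bf v}\to-{\bf v}$ of the flow.

Two properties of the angular average will be needed. The first is $\overline{(\hs\cdot{\bf g})\hs}=k{\bf g}$, with $k=\overline{z^2}=2/(d+1)$. For the second, write $(\hs\cdot{\bf g})\hs=({\bf g}+g\widehat{\bf n})/2$. The unit vector $\widehat{\bf n}$ is uniformly distributed for $d=3$ and has a bounded density for $d=2$. Hence, for any incoming velocities with $g>0$, the probability that $|v_y'|\le xM_{ij}g$ is at most $Cx^{1/2}$. It follows that
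\begin{equation}
\label{spread}
\overline{\ln|v_y'|}\ge\ln(M_{ij}g)-C,\qquad
\text{Prob}\,(|v_y'|\ge cM_{ij}g)\ge\tfrac12 ,
\end{equation}
where $c,C>0$ depend only on $d$.

When a small grain of unit speed hits another one at rest, the outgoing speeds are $\xi_1=[1-M_{22}(2-M_{22})z^2]^{1/2}$ and $\xi_2=M_{22}z$. The cascade exponent is defined by \cite{BM05,BMM05}
\begin{equation}
\label{beta}
\overline{\xi_1^\beta+\xi_2^\beta}=1 .
\end{equation}
The left side decreases strictly with $\beta$, and $\xi_1+\xi_2>1>\xi_1^2+\xi_2^2$ for $0<z<1$. The root is therefore unique and lies in $(1,2)$.

The result can now be stated precisely. \emph{Steady states exist for all values of the parameters. Fix any $\kappa\in(0,1]$, assume that}
\begin{equation}
\label{hyp}
\rho_1\ge\kappa\rho_2,\qquad m_1/m_2\ge\kappa(\sigma_1/\sigma_2)^d,
\end{equation}
\emph{and let $U=a/\omega_{11}$. Then every steady state satisfies}
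\begin{equation}
\label{temps}
T_1\asymp m_1U^2,\qquad T_2\asymp m_2U^2(1+\lambda)^{-2/(1+\beta)},
\end{equation}
\emph{and hence Eq.\ (\ref{main}). Moreover,}
\begin{equation}
\label{tail}
\av{W^3}\asymp\frac{U^3}{1+\lambda},\qquad
\text{Prob}\,(W>R)\asymp\Big(\frac uR\Big)^{1+\beta}\quad\text{for }u\le R\le cU .
\end{equation}
\emph{All constants, including those implicit in $\asymp$, depend only on $d$, $\alpha_{ij}$ and $\kappa$.} From now on $c$ and $C$ denote positive constants of this kind, whose values may change from line to line. We first derive upper bounds from the energy balance. We then bound $T_1$ from below, determine $T_2$, and finally prove existence.

Choose units in which $a=\omega_{11}=1$, so that $U=1$ and $\omega_{22}=\lambda$. Then $2^{1-d}\le\omega_{21}\le1$ and $\kappa/2\le M_{21}\le1+\alpha_{12}<2$. The drag on the large grains is measured by $p\equiv\omega_{12}M_{12}$. We have $p\le2\rho_2/\rho_1$, $p/\lambda\le(\sigma_1/\sigma_2)^{d-1}M_{12}$, and $M_{12}\le2\kappa^{-1}(\sigma_2/\sigma_1)^d$. Thus
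\begin{equation}
\label{p}
p\le p_0\equiv2/\kappa,\qquad p\le C\lambda M_{12}^{1/d}.
\end{equation}

For $\psi=v^2$, the collisional average in Eq.\ (\ref{weak}) is $kM_{ij}\av{g(M_{ij}g^2-2{\bf g}\cdot{\bf v})}_{ij}$. Multiply by $\rho_i$, sum over $i$, and use $\rho_1\omega_{12}M_{12}=\rho_2\omega_{21}M_{21}$. The shear stress $P_{xy}=\sum_i\rho_i\av{v_xv_y}_i$ then obeys
\begin{equation}
\label{energy}
-\frac2kP_{xy}=\sum_i\rho_i\omega_{ii}M_{ii}(1-M_{ii})\av{g^3}_{ii}
+\rho_2\omega_{21}M_{21}(1-\alpha_{12})\av{g^3}_{21}.
\end{equation}
The mean velocities vanish, so Jensen's inequality gives $\av{g^3}_{ij}\ge\av{v^3}_i$. Therefore $c\sum_i\rho_i\av{v^3}_i\le\sum_i\rho_i\av{v^2}_i$, and Young's inequality yields $\rho_1\av{V^3}\le C(\rho_1+\rho_2)\le C\rho_1$.

For the small grains alone, put ${\bf g}={\bf W}-{\bf V}$. Since $M_{21}$ stays away from 0 and 2, Young's inequality gives
\[
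cV^3-CW^3\le g(M_{21}g^2-2{\bf g}\cdot{\bf W})\le CV^3-cW^3 .
\]
Also, $\av{g^3}_{22}\asymp\av{W^3}$. The energy balance of species 2 thus implies
\begin{equation}
\label{energy2}
c\av{V^3}-C(1+\lambda)\av{W^3}\le\av{W_xW_y}\le C\av{V^3}-c(1+\lambda)\av{W^3}.
\end{equation}
Because $|\av{W_xW_y}|\le\av{W^3}^{2/3}$, the right inequality shows first that $\av{W^3}\le C$, and then that
\begin{equation}
\label{upper}
\av{V^3}\le C,\qquad\av{W^3}\le\frac{C}{1+\lambda}.
\end{equation}

We turn to the lower bound on $T_1$. The difficulty is to exclude states in which almost all the large grains are slow. In such a state, a fast grain would hit a slow one and produce two fast grains, which the shear would accelerate again. This resembles the ignition of sheared suspensions \cite{TK95}. To turn it into a proof, we use a test function with a small mixed term, as in the theory of hypocoercivity \cite{V09}. For $0<\delta\le\frac12$, let
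\begin{equation}
N^2=V_y^2-\delta V_xV_y+\delta^2V^2,\qquad
\Phi({\bf V})=\ln\frac{\delta^4+N^2}{2\delta^4},\qquad
\cD=\{\Phi>0\}=\{N>\delta^2\}.
\end{equation}
Note that $\frac12(V_y^2+\delta^2V^2)\le N^2\le\frac32(V_y^2+\delta^2V^2)\le2V^2$. With $\ell=\ln(V/\delta^2)$, it follows from this and Eq.\ (\ref{spread}) that
\begin{equation}
\label{phi}
V\ge\frac{\delta^2}{2}\ \text{ and }\ \Phi\le2\ell+\ln2\ \text{ on }\cD,\qquad
\overline{\Phi({\bf V}')}\ge2\ln\frac{M_{1j}g}{\delta^2}-C .
\end{equation}
The last inequality holds for all incoming velocities, and $C$ does not depend on $\delta$.

Let $\Phi_+=\max(\Phi,0)$, and let $\Pi$ be the right side minus the left side of Eq.\ (\ref{weak}) for $i=1$ and $\psi=\Phi_+$, with $\partial_x\Phi_+=1_\cD\partial_x\Phi$. In a steady state $\Pi=0$. Indeed, $\Phi_+$ is a uniform limit of $C^1$ functions with uniformly bounded gradients whose $x$ derivatives converge pointwise to $1_\cD\partial_x\Phi$. The test function $|V_y|$ is admissible for the same reason. Finally, let
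\[
X({\bf V})=\omega_{12}\av{g[\Phi({\bf V}')-\Phi({\bf V})]},
\]
where the average is over ${\bf W}$ and $\hs$ at fixed ${\bf V}$.

We claim that for each $\Lambda>0$ there is a value $\delta=\delta(\Lambda)$ for which the following implication holds, whether or not the distributions are steady:
\begin{equation}
\label{ignite}
\av{V}\le\frac{\delta^2}{200}\ \text{ and }\ X\ge-\Lambda V\text{ on }\cD
\quad\Longrightarrow\quad\Pi\ge\av{V1_\cD}.
\end{equation}
There are three contributions to $\Pi$.

(i) In collisions with small grains, $\Phi_+({\bf V}')-\Phi_+({\bf V})$ is nonnegative outside $\cD$ and is at least $\Phi({\bf V}')-\Phi({\bf V})$ on $\cD$. The contribution is at least $-\Lambda\av{V1_\cD}$.

(ii) In collisions between large grains, the loss term is at most $1.1\av{V(2\ell+\ln2)1_\cD}$. In the gain term, keep only the collisions with one partner in $\cD$ and the other in the ball of radius $\delta^2/20$. This ball is disjoint from $\cD$ and has probability at least $0.9$. In these collisions $g$ is at least $0.9$ times the larger speed. The tagged grain can be either partner, and $M_{11}\ge\frac12$. By Eq.\ (\ref{phi}), the gain is at least $2(0.9)^2\av{V(2\ell-C)1_\cD}$. Since $\ell\ge-\ln2$ on $\cD$, the net contribution is at least $\av{V(\ell-C)1_\cD}$.

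(iii) For the shear, use $2\delta^2|V_xV_y|\le\frac12\delta V_y^2+2\delta^3V^2$, $V_y^2\ge\frac23N^2-\delta^2V^2$, and $\delta^4+N^2\ge\sqrt2\,\delta^3V$. On $\cD$ these give
\begin{equation}
-V_y\partial_x\Phi=\frac{\delta V_y^2-2\delta^2V_xV_y}{\delta^4+N^2}
\ge\frac{\frac13\delta N^2-\frac52\delta^3V^2}{\delta^4+N^2}\ge\frac\delta6-2V .
\end{equation}

Adding the three terms, we find $\Pi-\av{V1_\cD}\ge\av{[\delta/6+V(\ell-C_1-\Lambda)]1_\cD}$, where $C_1>0$ depends only on $d$. For every $V>0$, $V(\ell-C_1-\Lambda)\ge-\delta^2e^{C_1+\Lambda}$. The choice $\delta(\Lambda)=e^{-C_1-\Lambda}/6$ therefore proves Eq.\ (\ref{ignite}).

The conclusion of Eq.\ (\ref{ignite}) cannot hold in a steady state. It would force $\text{Prob}(\cD)=0$, so that $V$ would be bounded, and with it the collision frequency $\nu$ of the large grains. Take $\psi=\chi(V_y)e^{-tV_xV_y}$, smoothly cut off away from the support of $f_1$, where $\chi$ is smooth, vanishes for $|V_y|\le\eta$, and is positive otherwise. Dropping the gain terms in Eq.\ (\ref{weak}) gives $t\eta^2\av{\psi}\le(\sup\nu)\av{\psi}$ for all $t,\eta>0$. Hence $V_y=0$ almost surely. The test function $|V_y|$ then has no loss term, and Eq.\ (\ref{spread}) gives $\av{g^2}_{12}=0$. This contradicts $T_1+T_2>0$. Thus, in a steady state, the two premises of Eq.\ (\ref{ignite}) never hold together.

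It remains to control $X$ uniformly in the mass ratio. Suppose first that $M_{12}\le\frac14$. We have ${\bf V}\cdot\nabla\Phi\le2$, $|\nabla\Phi|\le C_\delta$, and $|\nabla^2\Phi|\le C_\delta(1+V)^{-2}$, where $C_\delta$ may depend on $\delta$. The jump $|{\bf V}'-{\bf V}|$ is at most $2M_{12}V\le V/2$ if $W\le V$, and at most $2M_{12}W$ otherwise. Taylor's formula then gives
\begin{align*}
\overline{\Phi({\bf V}')}-\Phi({\bf V})
&\ge-kM_{12}\,{\bf g}\cdot\nabla\Phi-C_\delta M_{12}^2(1+W^2)\\
&\ge-M_{12}\left[2+C_\delta W+C_\delta M_{12}(1+W^2)\right].
\end{align*}
Multiply by $\omega_{12}g$, and use $g\le V+W$ and $V\ge\delta^2/2$. On $\cD$ this yields
\begin{equation}
\label{Xsmall}
X\ge-V\left[2p+C_\delta\,p\left(M_{12}+\av{W+W^2+W^3}\right)\right]
\ge-V\left[2p_0+C_\delta M_{12}^{1/(3d)}\right].
\end{equation}
In the last step, $p\av{W^3}\le CM_{12}^{1/d}$ by Eqs.\ (\ref{p}) and (\ref{upper}), and the lower moments follow from H\"older's inequality. Take $\Lambda=2p_0+1$ and $\delta=\delta(\Lambda)$. There is a constant $M_0\in(0,\frac14]$ such that $X\ge-\Lambda V$ on $\cD$ whenever $M_{12}\le M_0$. For these mixtures, therefore, $\av{V}>\delta^2/200$.

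For arbitrary $M_{12}$, Eq.\ (\ref{phi}) gives $\overline{\Phi({\bf V}')}-\Phi({\bf V})\ge2\ln(M_{12}g/V)-C$ on $\cD$. Since $g\ln(g/V)\ge-V$,
\begin{equation}
\label{Xlarge}
X\ge-C\,\frac{1+|\ln M_{12}|}{M_{12}}\,p\,(V+\av{W})\quad\text{on }\cD,
\end{equation}
with $C$ independent of $\delta$. Now let $M_{12}>M_0$. Then $X\ge-C_0(p_0V+p\av{W})$ for a constant $C_0$, and $\omega_{12}\le p_0/M_0$. Apply Eq.\ (\ref{weak}) with $i=1$ to $|V_y|$, for which the shear term vanishes. By Eq.\ (\ref{spread}), the gain is at least $cp\av{W^2}$. By Eq.\ (\ref{upper}), the loss is at most $C\av{V^2}^{1/2}$. Hence $p\av{W}\le C\av{V^2}^{1/4}$.

Take $\Lambda=C_0(p_0+1)$ and $\delta=\delta(\Lambda)$. If $\av{V^2}$ were below a sufficiently small constant, we would have $p\av{W}\le\delta^2/2$ and $\av{V}\le\delta^2/200$. Both premises of Eq.\ (\ref{ignite}) would then hold, which is impossible. In all cases, then,
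\begin{equation}
\label{lower}
\av{V^2}\ge c .
\end{equation}
With Eq.\ (\ref{upper}), this proves the first relation in Eq.\ (\ref{temps}). The left inequality in Eq.\ (\ref{energy2}) now gives $c\le C(1+\lambda)\av{W^3}+\av{W^3}^{2/3}$. This proves the first relation in Eq.\ (\ref{tail}) and shows that $u>0$.

The energy balance has thus fixed the third moment of the small grains, but not their temperature. To reach $T_2$, we need a test function that is quadratic in the bulk and almost conserved along the cascade. Let
\begin{equation}
\label{Psi}
\Psi(r)=r^2\quad(r\le1),\qquad
\Psi(r)=\frac{r^\beta-(2-\beta)r}{\beta-1}\quad(r\ge1).
\end{equation}
The function $\psi({\bf w})=\Psi(w)$ is $C^1$ with a globally Lipschitz gradient. Moreover, $\Psi(r)\asymp\min(r^2,r^\beta)$, and $\Psi(r)/r^\beta$ is strictly increasing. For a collision between two small grains, define
\[
G({\bf w},{\bf w}_*)=g\,\overline{\Delta},\qquad
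\Delta=\psi({\bf w}')+\psi({\bf w}_*')-\psi({\bf w})-\psi({\bf w}_*),
\]
and let $G^s$ be the mean of $G({\bf w},\pm{\bf w}_*)$. It is symmetric in the two velocities, so we may take $r=w\ge w_*=t$. With $h(r)=\min(r^3,r^2)$, we shall show that
\begin{equation}
\label{G}
-Ch(r)(1+t^2)\le G^s\le-h(r)(c-Ct^2).
\end{equation}

If $r\le\frac12$, all speeds before and after the collision are below 1. Then $G=-2kM_{22}(1-M_{22})g^3$, and the mean of $g^3$ over the two signs lies between $r^3$ and $8r^3$. This gives Eq.\ (\ref{G}) in that range.

If $r\ge\frac12$, consider first $G({\bf w},{\bf 0})=r\,\overline{\Psi(\xi_1r)+\Psi(\xi_2r)-\Psi(r)}$. This is continuous in $r$. It is strictly negative by Eq.\ (\ref{beta}) and the monotonicity of $\Psi(r)/r^\beta$. For large $r$, the terms in $r^\beta$ cancel and leave
\[
G({\bf w},{\bf 0})=-\frac{2-\beta}{\beta-1}\left(\overline{\xi_1+\xi_2}-1\right)r^2+O(r).
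\]
Thus $-G({\bf w},{\bf 0})\asymp r^2$ for $r\ge\frac12$.

To include ${\bf w}_*$, write $G$ as a constant times $\int d\hs\,A\Delta$, with $A=|\hs\cdot{\bf g}|$. Denote by subscripts $\pm$ and $0$ the values at $\pm{\bf w}_*$ and ${\bf 0}$, at fixed $\hs$. Then
\begin{align*}
\sum_\pm(A_\pm\Delta_\pm-A_0\Delta_0)={}&A_0(\Delta_++\Delta_--2\Delta_0)+(A_++A_--2A_0)\Delta_0\\
&+\sum_\pm(A_\pm-A_0)(\Delta_\pm-\Delta_0).
\end{align*}
The collision rule is linear and $\nabla\psi$ is Lipschitz. Hence $|\Delta_0|\le Cr^2$, $|\Delta_\pm-\Delta_0|\le Crt$, and $|\Delta_++\Delta_--2\Delta_0|\le Ct^2$. Also $A_0\le r$ and $|A_\pm-A_0|\le t$. The factor $A_++A_--2A_0$ vanishes unless $|\hs\cdot{\bf w}|\le t$, which defines a set of directions of measure at most $Ct/r$. Each of the three terms therefore integrates to at most $Crt^2$ in absolute value. So $|G^s-G({\bf w},{\bf 0})|\le Crt^2\le Ch(r)t^2$, and Eq.\ (\ref{G}) follows.

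Since $f_2$ is even, $\av{G}=\av{G^s}$. By independence, $\av{h(r)t^2}\le2u^2\av{h(W)}$, while $\av{h(r)}\asymp\av{h(W)}$. Consequently, there is a constant $K\ge1$ such that $-\av{G}\asymp\av{h(W)}$ for every even distribution with $u\le1/K$. Apply this to ${\bf W}/R$, and insert $\psi_R({\bf w})=R^\beta\Psi(w/R)$ into Eq.\ (\ref{weak}) for $i=2$. For all $R\ge Ku$ we obtain
\begin{equation}
\label{flux}
\lambda R^{1+\beta}H(R)\asymp S(R)\equiv
\omega_{21}\av{g[\psi_R({\bf W}')-\psi_R({\bf W})]}_{21}-\av{W_y\partial_x\psi_R},
\end{equation}
where $H(R)=\av{h(W/R)}$. At $R=Ku$ we have $3/(8K^3)\le H\le1/K^2$. The lower bound comes from $h(x)\ge b(x^2-b^2)$ with $b=1/(2K)$. Thus
\begin{equation}
\label{fluxu}
\lambda u^{1+\beta}\asymp S(Ku).
\end{equation}

The source $S$ is easy to estimate. Uniformly in $R$, $0\le\psi_R\le Cw^\beta$ and $|\nabla\psi_R|\le Cw^{\beta-1}$. Since $1+\beta<3$, Eq.\ (\ref{upper}) gives $S\le C$. Combining this with $u\le C$, we find $u^{1+\beta}\le C/(1+\lambda)$.

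For the opposite bound, let $R\le1$, so that $\psi_R\ge c\min(w^2,w^\beta)$. By Eqs.\ (\ref{upper}) and (\ref{lower}) and H\"older's inequality, $V\ge c$ with probability at least $c$. Given ${\bf V}$, evenness of $f_2$ implies that $g\ge V$ with probability at least $\frac12$. Given both velocities, Eq.\ (\ref{spread}) implies that $W'\ge cg$ with probability at least $\frac12$. The gain part of $S$ is therefore at least $c$. The loss and shear terms are bounded in modulus by
\[
C\av{VW^\beta+W^{1+\beta}+W^\beta}\le C\left(u^\beta+u^{2(2-\beta)}\right),
\]
where we used $\av{W^{1+\beta}}\le\av{W^2}^{2-\beta}\av{W^3}^{\beta-1}$. There is thus a constant $u_0\le1/K$ such that $S(R)\asymp1$ whenever $u\le u_0$ and $Ku\le R\le1$. Either $u>u_0$, or Eq.\ (\ref{fluxu}) gives $\lambda u^{1+\beta}\asymp1$. In both cases $u^{1+\beta}\ge c/(1+\lambda)$. This completes the proof of Eqs.\ (\ref{temps}) and (\ref{main}).

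The tail law follows from the same balance. We may assume $u\le u_0$, since otherwise the range in Eq.\ (\ref{tail}) is empty for small $c$. Equation (\ref{flux}) then gives $H(R)\le C(u/R)^{1+\beta}$ for $R\ge Ku$, and the reverse inequality for $Ku\le R\le1$. Let $\tau(R)=\text{Prob}(W>R)$. Since $\tau\le\min(H,1)$, we have $\tau(R)\le C(u/R)^{1+\beta}$ for all $R>0$.

Now write $H(R)=\int_0^\infty h'(x)\tau(Rx)\,dx$. The regions $x<1/L$ and $x>L$ contribute at most $C(L^{\beta-2}+L^{1-\beta})(u/R)^{1+\beta}$. For a large constant $L\ge K$, this is less than $H(R)/2$ throughout $Ku\le R\le1$. The remaining region contributes at most $L^2\tau(R/L)$. Hence $\tau(R)\ge c(u/R)^{1+\beta}$ for $u\le R\le1/L$, as claimed.

We still have to check that steady states exist. We combine a fixed-point argument with Povzner-type moment bounds, as is customary for driven granular gases \cite{GPV04,BGP04}. In this part the conditions (\ref{hyp}) are not needed, and constants may depend on all the parameters of the mixture. Replace the rate $g$ in Eq.\ (\ref{weak}) by $\min(g,n)$. Add to the right side the term $\epsilon(\av{\psi}_0-\av{\psi}_i)$, where $0<\epsilon\le1$ and $\av{\cdot}_0$ is a standard Gaussian average. Call the new right side $Q_i(\psi)$, and let $\Omega=1+n\sum_{ij}\omega_{ij}$.

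The functional $\av{\psi}_i+Q_i(\psi)/\Omega$ defines a probability measure. Transport it by $v_x\to v_x-tv_y$, with $t$ exponentially distributed with mean $1/\Omega$. This defines a weakly continuous map on pairs of even probability measures. Integration by parts in $t$ shows that its fixed points solve the modified equation.

Let $e=m_iv^2$ and $E_q=\sum_in_i\av{e^q}_i$, for $q=1,2$. The transport multiplies $E_q$ by at most $1+C/\Omega$. By inelasticity and evenness, the collisional production of $E_1$ is at most $-c\sum_i\av{\min(v,n)v^2}_i$.

For $E_2$, note that $e'+e_*'\le e+e_*$. Unless both grains are at rest, $e'$ and $e_*'$ are positive for almost every $\hs$. By homogeneity and compactness, $\overline{e'^2+e_*'^2}\le\theta(e+e_*)^2$ with $\theta<1$. Treating very unequal and comparable speeds separately, we bound the collisional production of $E_2$ by
\[
-c\sum_i\av{\min(v,n)v^4}_i+C\Big(\sum_i\av{v^{5/2}}_i\Big)^2 .
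\]
The last term is at most $CE_1^{3/2}E_2^{1/2}$.

Now use $\min(v,n)v^{2q}\ge Lv^{2q}-L^{2q+1}$, with $L$ large and fixed and $n\ge L$. For large $n$, the map sends $E_1$ to at most $(1-1/\Omega)E_1+B_1/\Omega$. If $E_1\le B_1$, it sends $E_2$ to at most $(1-1/\Omega)E_2+B_2/\Omega$. The constants $B_q$ do not depend on $n$ or $\epsilon$. The set $\{E_1\le B_1,\ E_2\le B_2\}$ is thus invariant, convex and weakly compact, and the Schauder--Tychonoff theorem gives a fixed point.

The uniform bound on the fourth moments lets us pass to the limit along subsequences, first $n\to\infty$ and then $\epsilon\to0$. The limit solves Eq.\ (\ref{weak}). If it had zero temperatures, $\av{V}$ and $\av{W}$ would tend to zero with $\epsilon$. By Eq.\ (\ref{Xlarge}), the premises of Eq.\ (\ref{ignite}) would then hold for a fixed $\Lambda$ and all small $\epsilon$ in the subsequence. We would have
\[
\av{V1_\cD}\le\Pi=\epsilon\left(\av{\Phi_+}_1-\av{\Phi_+}_0\right)<\epsilon\,C_\delta\av{V1_\cD},
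\]
which is impossible when $\epsilon C_\delta\le1$. The limit is therefore a steady state.

To see what Eq.\ (\ref{main}) implies, consider the family studied in Refs.\ \cite{CH02,GM02}: grains of one material, with $\alpha_{ij}=\alpha$ and $m_1/m_2=s^d$, where $s=\sigma_1/\sigma_2$. Then $\lambda=s\rho_2/\rho_1$, and for all $s\ge1$,
\begin{equation}
\label{same}
\gamma\asymp s^d\quad\text{(fixed mole fraction)},\qquad
\gamma\asymp s^{\,d+2/(1+\beta)}\quad\text{(fixed mass fraction)}.
\end{equation}
The weak dependence on composition found in Ref.\ \cite{GM02} between mole fractions $\frac13$ and $\frac12$ is consistent with the first law. It does not extend to all compositions: passing from equal numbers to equal total masses multiplies $\gamma$ by a factor of order $s^{2/(1+\beta)}$. For spheres, $z^2$ is uniformly distributed, and Eq.\ (\ref{beta}) becomes
\begin{equation}
\frac{1-(1-M_{22})^{\beta+2}}{1-(1-M_{22})^2}+M_{22}^\beta=1+\frac\beta2,\qquad M_{22}=\frac{1+\alpha_{22}}2 .
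\end{equation}
The exponent $2/(1+\beta)$ is about $0.74$ for $\alpha_{22}=0.8$ and about $0.90$ for $\alpha_{22}=0$.

Let us compare this with the approximate theories. Equation (\ref{energy2}) holds for any even trial distributions that obey the energy balance of species 2. Suppose that they satisfy $\av{W^3}\le Cu^3$, as all Gaussians do, and that the shear heats the small grains, so that the partial stress $P_{2,xy}=\rho_2\av{W_xW_y}$ is not positive. Then $\av{V^2}^{3/2}\le C(1+\lambda)u^3$, that is,
\begin{equation}
\label{closure}
\gamma_{\rm approx}\le C\,\frac{m_1}{m_2}(1+\lambda)^{2/3}.
\end{equation}
The same power $2/3$ appears in the Maxwellian analysis of free cooling \cite{SD06}.

For the Sonine theory of Ref.\ \cite{GM02}, the bound (\ref{closure}) holds for every solution with positive temperatures and $P_{2,yy}\ge0$. Its cooling rates are the Maxwellian ones, so only the sign of $P_{2,xy}$ has to be checked. Let $y=u^2/(u^2+\av{V^2})$. If $y\ge\min(\frac14,M_{21})$, Eq.\ (\ref{closure}) is immediate. Otherwise, we use the collisional moments given in that reference. The 2--1 contribution to the $xy$ equation of species 2 is a positive multiple of
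\[
\frac{3M_{21}-2y}{2(d+2)y}\,\frac{P_{1,xy}}{n_1T_1}
-\left[1+\frac{2(d+3)y-3M_{21}}{2(d+2)(1-y)}\right]\frac{P_{2,xy}}{n_2T_2},
\]
and the 2--2 contribution is a negative multiple of $P_{2,xy}$. For the values of $y$ considered, the equation therefore reads $aP_{2,yy}=b_1P_{1,xy}-b_2P_{2,xy}$, with $b_1,b_2>0$. The total energy balance gives $P_{1,xy}+P_{2,xy}<0$. Hence $P_{2,xy}<0$, as required.

Combining Eqs.\ (\ref{main}) and (\ref{closure}), we obtain
\begin{equation}
\label{fail}
\frac{\gamma}{\gamma_{\rm Sonine}}\ge c\,(1+\lambda)^{\frac{2(2-\beta)}{3(1+\beta)}},
\end{equation}
which diverges with the size ratio at fixed mass fraction. The reason is that the true distribution has $\av{W^3}/u^3\asymp(1+\lambda)^{(2-\beta)/(1+\beta)}$. Most of the energy given to the small grains is dissipated at speeds far above $u$, and never reaches the bulk that determines $T_2$. The exponent in Eq.\ (\ref{fail}) is only about $0.08$ for spheres with $\alpha_{22}=0.8$, so there is no conflict with the accuracy of the Sonine theory at moderate size ratios.

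The estimates also fix the scale of the shear stress. Equations (\ref{energy}), (\ref{upper}) and (\ref{lower}) give, in the original units,
\begin{equation}
-P_{xy}\asymp\rho_1U^2\asymp\frac{m_1a^2}{n_1\sigma_1^{2(d-1)}} .
\end{equation}
Under the conditions (\ref{hyp}), the small grains change the stress by at most a bounded factor, however numerous they are. Unlike $T_2$, the stress has no anomalous exponent.

To conclude, the temperature ratio of a sheared hard-sphere mixture has been determined up to a constant factor, for every even steady solution of the Boltzmann equations in the range (\ref{hyp}) and for arbitrary inelasticity. Its exponent depends on $\alpha_{22}$ and differs from the one allowed by the Sonine approximation. The method does not give useful numerical prefactors, and the constants are not claimed to be uniform as $\alpha_{ij}\to1$. It leaves open the uniqueness of the steady state and the regime where the mass fraction of the large grains vanishes. As with any prediction of the Boltzmann equation, the low-density limit must be taken before the limit of large size ratio.

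\begin{thebibliography}{99}
\bibitem{GD99} V. Garz\'o and J. W. Dufty, Phys. Rev. E {\bf 60}, 5706 (1999).
\bibitem{FM02} R. D. Wildman and D. J. Parker, Phys. Rev. Lett. {\bf 88}, 064301 (2002); K. Feitosa and N. Menon, \emph{ibid.} {\bf 88}, 198301 (2002).
\bibitem{CH02} R. Clelland and C. M. Hrenya, Phys. Rev. E {\bf 65}, 031301 (2002); see also M. Alam and S. Luding, Granular Matter {\bf 4}, 139 (2002).
\bibitem{JM87} J. T. Jenkins and F. Mancini, J. Appl. Mech. {\bf 54}, 27 (1987).
\bibitem{GM02} V. Garz\'o and J. M. Montanero, \emph{Energy nonequipartition in a sheared granular mixture}, arXiv:cond-mat/0204205.
\bibitem{MG02} J. M. Montanero and V. Garz\'o, Physica A {\bf 310}, 17 (2002).
\bibitem{L04} J. F. Lutsko, Phys. Rev. E {\bf 70}, 061101 (2004).
\bibitem{G03} V. Garz\'o, J. Stat. Phys. {\bf 112}, 657 (2003); V. Garz\'o and E. Trizac, arXiv:1105.0767.
\bibitem{BGP04} A. V. Bobylev, I. M. Gamba, and V. A. Panferov, J. Stat. Phys. {\bf 116}, 1651 (2004). For Povzner inequalities in inelastic mixtures, see T. Rey and T. Tenna, arXiv:2410.17027.
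\bibitem{CCDL25} J. A. Carrillo, K. F. Chan, R. Duan, and Z. Li, arXiv:2505.13960.
\bibitem{SD06} A. Santos and J. W. Dufty, arXiv:cond-mat/0608604.
\bibitem{BM05} E. Ben-Naim and J. Machta, Phys. Rev. Lett. {\bf 94}, 138001 (2005).
\bibitem{BMM05} E. Ben-Naim, B. Machta, and J. Machta, Phys. Rev. E {\bf 72}, 021302 (2005), arXiv:cond-mat/0504187.
\bibitem{TK95} H.-K. Tsao and D. L. Koch, J. Fluid Mech. {\bf 296}, 211 (1995).
\bibitem{V09} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. {\bf 202}, No.\ 950 (2009).
\bibitem{GPV04} I. M. Gamba, V. Panferov, and C. Villani, Commun. Math. Phys. {\bf 246}, 503 (2004).
\end{thebibliography}

\end{document}
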